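\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\par\vspace{0.3cm}}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Unique Decomposition\\ of Artinian Gorenstein Rings\\
\vspace{0.2cm}
into Connected Sums}\footnote{{\bf Mathematics Subject Classification:} 13H10, 13E10, 11E76}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl\noindent
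Let $Q$ be an Artinian local Gorenstein algebra over a field of characteristic different from $2$. We show that the indecomposable summands in a connected sum decomposition of $Q$ are unique up to isomorphism and order. This was known for graded algebras. Uniqueness fails in characteristic $2$, where we describe all the decompositions, and it fails in mixed characteristic. For arbitrary Artinian local Gorenstein rings we prove that the summands are unique modulo their second socles, and that, with one explicit exception, a ring is a connected sum if and only if its quotient by the socle is a fibre product.
\end{quotation}

\section{Introduction}\label{intro}

Let $R_1$, $R_2$ be Artinian local Gorenstein rings with the same residue field $k$, neither of which is a field, and let $s_1$, $s_2$ be generators of their socles. The quotient of the fibre product $R_1\times_kR_2$ by the ideal generated by $(s_1,-s_2)$ is again a Gorenstein ring. It is called a {\it connected sum}\, of $R_1$, $R_2$ and is denoted by $R_1\cs R_2$. The construction imitates the formula for the cohomology ring of a connected sum of manifolds. It was developed for local rings by Ananthnarayan, Avramov and Moore (see \cite{AAM}), and it appears as the smash product of nilpotent algebras in the work of Fels and Kaup (see \cite{FK}). A connected sum is regarded as non-trivial if both summands have length at least $3$, and a ring that is not a non-trivial connected sum is called {\it indecomposable}. By induction on the length, every Artinian local Gorenstein ring is a connected sum of indecomposable ones.

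The basic problem concerning such a decomposition is whether the summands are unique. For graded algebras generated in degree one, a Krull--Schmidt property was obtained by Smith and Stong, who worked over $\FF_2$ (see \cite{SS}). Ananthnarayan, Celikbas, Laxmi and Yang studied decompositions of general Artinian Gorenstein rings. They characterized the decomposable rings in terms of generators of the maximal ideal, and proved uniqueness of the indecomposable summands in the graded case (see \cite{ACLY}). By way of Macaulay duality, the graded problem amounts to writing a {\it homogeneous}\, polynomial as a sum of polynomials in separate variables, where only linear changes of coordinates are allowed. In that setting uniqueness goes back to Harrison (see \cite{H}). Without a grading, both the dual polynomial and the coordinates are subject to non-linear changes, and to our knowledge the problem has remained open.

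In this paper we solve the uniqueness problem without assuming a grading. The answer is positive for rings containing a field of characteristic different from $2$ (see Corollary \ref{unique}). In fact, once the summands of socle degree $2$ are collected into one, any two decompositions are conjugate under an automorphism (see Theorem \ref{conjugacy}). The answer is negative over every field of characteristic $2$ (see Example \ref{extwo}). It is also negative in mixed characteristic, since for every prime $p$ one has
$$
\FF_p[t]/(t^4)\;\cs\;\ZZ/p^4\;\cong\;\ZZ[t]/(t^2-p,\,t^4)\;\cs\;\ZZ/p^4
$$
(see Example \ref{exmixed}).

The proofs rest on two forms attached to a Gorenstein ring with maximal ideal $\m$, namely the product of two elements of the second socle $(0:\m^2)$ and the product of three elements of $\m$. The description of a Gorenstein algebra by a quadratic and a cubic form is used, over $\CC$, in \cite{FIKK}. Our bilinear form accounts for the summands of socle degree $2$. Splitting off such summands is a familiar step in the study of stretched and short Gorenstein rings (see \cite{Sa}, \cite{ER}, and also \cite{FK}). To the trilinear form we apply Harrison's construction of the centre. We show that its primitive idempotents correspond to the remaining summands, and we determine how far the idempotents fix these summands.

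Section \ref{section1} deals with arbitrary Artinian local Gorenstein rings. Besides the conjugacy theorem, we prove there that the summands of socle degree at least $3$ are always unique modulo their second socles (see Theorem \ref{canonical}). We also show that decomposability can be read off from the quotient by the socle (see Theorem \ref{criterion}). In Section \ref{section2} these results are applied to algebras over an arbitrary field. We obtain a necessary and sufficient condition for two connected sums to be isomorphic (see Theorem \ref{main}), a cancellation law, and a way of counting the summands from a single cubic form.

\section{Splittings of the Maximal Ideal\\ and Their Conjugacy}\label{section1}

Throughout the paper, a {\it Gorenstein ring}\, is a commutative Artinian local Gorenstein ring whose maximal ideal has non-zero square. Equivalently, its length is at least $3$. Let $Q$ be such a ring, with maximal ideal $\m$ and residue field $k$ of characteristic $p\ge0$. Set
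$$
S:=(0:\m),\qquad S_2:=(0:\m^2),\qquad Z:=S_2\cap\m^2.
$$
We write $S_2(Q)$ etc.\ when the ring has to be specified. Recall that every non-zero ideal of $Q$ contains $S\cong k$, that $(0:(0:I))=I$ for every ideal $I$, and that $Q$ is self-injective (see e.g.\ \cite{BH}, Section 3.2). In particular,
$$
S\subset Z,\qquad S_2\subset\m,\qquad \m S_2\subset S,\qquad ZS_2=0.
$$
By self-injectivity, every $k$-linear map $\m/\m^2\to S$ is given by multiplication by an element of $S_2$.

By Cohen's structure theory (see \cite{M}, \S\S28, 29) there is a local homomorphism $\Lambda\to Q$ inducing an isomorphism of residue fields, where $\Lambda$ is a field if $Q$ contains one, and a complete discrete valuation ring with maximal ideal $p\Lambda$ otherwise. We fix such a homomorphism.

Let $R_1,\dots,R_r$ be Gorenstein rings with residue field $k$, maximal ideals $\m_i$ and socle generators $s_i$. Their fibre product $P$ over $k$ is a local ring with maximal ideal $\m_1\oplus\dots\oplus\m_r$. The connected sum $R_1\cs\cdots\cs R_r$ is the quotient of $P$ by the ideal generated by all the differences $s_i-s_j$. Decompositions of this kind can be described internally as follows.

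\begin{definition}\rm A {\it splitting}\, of $Q$ is a family of ideals $I_1,\dots,I_r$ such that
$$
\m=I_1+\dots+I_r,\qquad I_iI_j=0\ \hbox{ for }i\ne j,\qquad I_i^2\ne0\ \hbox{ for all }i.
$$
\end{definition}

For a splitting we have $S\subset I_i^2$. If $x=\sum x_i$ with $x_i\in I_i$, then $x_i\m^j=xI_i^j$ for all $j\ge1$. Hence $x$ lies in $S$ (respectively, in $S_2$) if and only if every $x_i$ does. It follows that
\begin{equation}\label{direct}
\m/S=\bigoplus_i I_i/S,\qquad \m^2/S=\bigoplus_i I_i^2/S,\qquad S_2/S=\bigoplus_i(S_2\cap I_i)/S.
\end{equation}
Thus $\m/\m^2$ is the direct sum of the images $\bar I_i\cong I_i/I_i^2$ of the ideals $I_i$. A linear map $\bar I_i\to S$ can be extended by zero to $\m/\m^2$ and represented by an element of $S_2$. Taking the $i$th component of this element, we see that
\begin{equation}\label{represent}
\hbox{every linear map $\bar I_i\to S$ is multiplication by an element of $S_2\cap I_i$.}
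\end{equation}

The first two statements of the next proposition are in essence the characterization of connected sums given in \cite{ACLY}. We include a proof since the explicit form of the summands is needed below.

\begin{proposition}\label{internal}\sl \phantom{X}

{\rm(i)} If $Q=R_1\cs\cdots\cs R_r$, then every $\m_i$ maps bijectively onto an ideal $I_i$ of $Q$, and these ideals form a splitting.

{\rm(ii)} Every splitting of $Q$ arises in this way.

{\rm(iii)} If in {\rm(i)} every $R_i$ contains a field, then $R_i$ is isomorphic to the subring $\Lambda\oplus I_i$ of $Q$.
\end{proposition}

\pf The kernel of $P\to Q$ consists of the sums $\sum c_is_i$ with $c_i\in k$ and $\sum c_i=0$. It meets each $\m_i$ trivially, which gives (i).

Let $I_1,\dots,I_r$ be a splitting, and let $\Lambda\oplus I_i$ be the unital extension of the $\Lambda$-algebra $I_i$. If $\Lambda$ is a field, set $R_i:=\Lambda\oplus I_i$. Otherwise write $p\cdot1=\sum p_i$ in $Q$ with $p_i\in I_i$, and set
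$$
R_i:=(\Lambda\oplus I_i)/\Lambda(p,-p_i).
$$
Here $\Lambda(p,-p_i)$ is an ideal because $px=p_ix$ for $x\in I_i$, and it meets $I_i$ trivially because $\Lambda$ is a domain. In both cases $R_i$ is an Artinian local ring with maximal ideal $I_i$, residue field $k$ and socle $S$. The fibre product $P$ is the ring $\Lambda\oplus\bigoplus_iI_i$, taken modulo $\Lambda(p,-p_1,\dots,-p_r)$ in the second case. Summation maps $P$ onto $Q$. By (\ref{direct}), the kernel consists of the families $(x_i)$ with $x_i\in S$ and $\sum x_i=0$. This proves (ii).

In the situation of (iii), the ring $P$ contains a prime field, hence so does $Q$, and $\Lambda$ is a field. It is separable, and therefore formally smooth, over its prime field (see \cite{M}, Theorem 26.9). Since the kernel of $P\to Q$ has square zero, $\Lambda\to Q$ lifts to $P$. Then $R_i=\Lambda\oplus\m_i$, and $\m_i\to I_i$ is an isomorphism of $\Lambda$-algebras.\qed

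We identify $\m_i$ with $I_i$. The ring $P$ acts on $I_i$ through each of its quotients $R_i$ and $Q$, so the proper ideals of $R_i$ are exactly the ideals of $Q$ contained in $I_i$. In particular, $R_i$ is indecomposable if and only if $I_i$ cannot be replaced by two ideals so as to give a finer splitting. Note also that $S_2(R_i)=S_2\cap I_i$.

We now introduce the first of the two forms. Multiplication induces a symmetric bilinear form
$$
q:U\times U\to S,\qquad U:=S_2/Z,
$$
on the $k$-vector space $U$. It is non-degenerate, since $(0:S_2)=\m^2$. By (\ref{direct}), the form of a connected sum is the orthogonal sum of the forms of the summands. We say that $Q$ is {\it pure}\, if $U=0$, that is, if $S_2\subset\m^2$, and {\it quadratic}\, if $\m^3=0$. For a quadratic ring we have $U=\m/S\ne0$, so no ring has both properties. As usual, $q$ is called {\it alternating}\, if $q(u,u)=0$ for all $u$.

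\begin{proposition}\label{quadratic}\sl An indecomposable Gorenstein ring is either pure or quadratic. A quadratic ring is indecomposable if and only if either $\dim U=1$, or $p=2$, $\dim U=2$ and $q$ is alternating.
\end{proposition}

\pf Suppose that $U\ne0$. Let $u_1,\dots,u_a\in S_2$ represent a basis of $U$, let $I$ be the ideal they generate, and set $J:=(0:I)\subset\m$. For $x\in\m$ all the products $xu_i$ lie in $S$. Since $q$ is non-degenerate, there is $u\in I$ with $xu_i=uu_i$ for all $i$. Hence $\m=I+J$, while $IJ=0$ and $I^2\ne0$. If $Q$ is indecomposable, then $J^2=0$. Therefore $J\m=0$, so $J\subset S\subset I$ and $\m=I\subset S_2$. Thus $Q$ is quadratic.

The splittings of a quadratic ring correspond to the orthogonal decompositions of $U=\m/S$. A form that is not alternating has an orthogonal summand of dimension $1$. A non-zero symmetric alternating form exists only for $p=2$. If it is non-degenerate, then it has an orthogonal summand of dimension $2$ and none of dimension $1$.\qed

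For a pure ring, a splitting that is only valid modulo the socle can be corrected.

\begin{proposition}\label{lifting}\sl Let $Q$ be pure. Suppose that $\m=I'+J'$, where $I'$, $J'$ are ideals different from $\m$ with $I'J'\subset S$. Then $Q$ is decomposable.
\end{proposition}

\pf Choose $x_1,\dots,x_a\in I'$ and $y_1,\dots,y_b\in J'$ that together represent a basis of $\m/\m^2$. By Nakayama's lemma, $a,b\ge1$. All the products $x_iy_j$ lie in $S$, so for every $j$ there is $z_j\in S_2$ such that $x_iz_j=x_iy_j$ for all $i$. Set
$$
I:=(x_1,\dots,x_a),\qquad J:=(y_1-z_1,\dots,y_b-z_b).
$$
Then $IJ=0$. Since $Q$ is pure, we have $z_j\in\m^2$, hence $I+J=\m$. If $I^2$ were zero, we would get $I\m=0$ and $x_1\in S\subset\m^2$, which is false. Similarly, $J^2\ne0$.\qed

Recall that a local ring is a non-trivial fibre product over its residue field if and only if its maximal ideal is a direct sum of two non-zero ideals.

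\begin{theorem}\label{criterion}\sl A Gorenstein ring $Q$ is decomposable if and only if $Q/S$ is a non-trivial fibre product over $k$, except when $p=2$ and $Q$ is quadratic with alternating form of rank $2$.
\end{theorem}

\pf The necessity follows from (\ref{direct}). Conversely, suppose that $\m/S=I'/S\oplus J'/S$ with non-zero summands. Then $I'J'\subset I'\cap J'=S$. If $Q$ is pure, it is decomposable by Proposition \ref{lifting}. If $Q$ is neither pure nor decomposable, then by Proposition \ref{quadratic} it is quadratic. In this case $\dim U\ge2$, and the same proposition shows that we are in the exceptional situation.\qed

Next, we turn to the second form. Set $V:=\m/S_2$. For $x,y,z\in V$ the product $xyz\in Q$ is well-defined, and if it vanishes for all $y$, $z$, then $x=0$. Following \cite{H}, we define the {\it centre}
$$
{\mathcal C}(Q):=\Bigl\{\varphi\in\operatorname{End}_Q(V):\varphi(x)\,y\,z=x\,\varphi(y)\,z\ \hbox{ for all }x,y,z\in V\Bigr\}.
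$$

\begin{proposition}\label{centre}\sl The centre ${\mathcal C}(Q)$ is a commutative Artinian ring.
\end{proposition}

\pf An element of ${\mathcal C}(Q)$ can be moved from any of the three factors to any other. Hence for $\varphi,\psi\in{\mathcal C}(Q)$ we have
$$
(\varphi\psi x)\,y\,z=(\psi x)(\varphi y)\,z=x\,(\varphi y)(\psi z)=(\varphi x)\,y\,(\psi z)=(\psi\varphi x)\,y\,z.
$$
Thus $\varphi\psi=\psi\varphi$. Further, $(\varphi\psi x)\,y\,z=x\,(\psi\varphi y)\,z$, so that $\varphi\psi\in{\mathcal C}(Q)$. Finally, ${\mathcal C}(Q)$ has finite length as a $Q$-module.\qed

Take any decomposition of $Q$ into indecomposable rings, and add up the ideals corresponding to the quadratic summands. Denote the sum by $I_0$, setting $I_0:=S$ if there are no such summands. We call the resulting family $(I_0;I_1,\dots,I_r)$, where $r\ge0$, a {\it complete splitting}. By Proposition \ref{quadratic}, the summands $R_1,\dots,R_r$ are pure. Therefore (\ref{direct}) yields
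\begin{equation}\label{complete}
S_2\cap I_i\subset I_i^2\ \hbox{ for }i\ge1,\qquad S_2=I_0+Z,\qquad I_0\cap\m^2=S.
\end{equation}
In particular, $I_0/S$ with the form given by multiplication is isometric to $(U,q)$.

\begin{theorem}\label{canonical}\sl Let $(I_0;I_1,\dots,I_r)$ and $(J_0;J_1,\dots,J_t)$ be complete splittings of a Gorenstein ring $Q$. Then $r$ and $t$ are both equal to the number of maximal ideals of ${\mathcal C}(Q)$, and after a renumbering one has
\begin{equation}\label{same}
I_i+S_2=J_i+S_2,\qquad I_i^2=J_i^2\qquad\hbox{for }i=1,\dots,r.
\end{equation}
The corresponding summands $R_i$, $R_i'$ have the same Hilbert function, and
$$
R_i/S_2(R_i)\cong R_i'/S_2(R_i').
$$
\end{theorem}

\pf Let $V_i$ be the image of $I_i$ in $V$. By (\ref{direct}), (\ref{complete}) we have $V=V_1\oplus\dots\oplus V_r$ with all $V_i\ne0$. The projection $e_i$ onto $V_i$ lies in ${\mathcal C}(Q)$, since $e_i(x)\,y\,z=e_i(x)e_i(y)e_i(z)$.

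Suppose that $e_i=e'+e''$, where $e'$, $e''$ are non-zero orthogonal idempotents in ${\mathcal C}(Q)$. Let $I'$, $J'$ be the preimages of $e'V$, $e''V$ in $I_i$. These are ideals different from $I_i$ whose sum is $I_i$. Since $(e'x)(e''y)z=x(e'e''y)z=0$, we have $I'J'\subset S$. By Proposition \ref{lifting} the ring $R_i$ is then decomposable, which is a contradiction.

Thus $e_1,\dots,e_r$ are primitive orthogonal idempotents with sum $1$. In a commutative Artinian ring there is only one such family, and it is indexed by the maximal ideals. This proves the statement about $r$, $t$ and the first equality in (\ref{same}). The second one follows because $\m S_2\subset S\subset I_i^2$, so that $(I_i+S_2)^2=I_i^2$.

The Hilbert function of $R_i$ depends only on $e_i$, since $I_i/I_i^2\cong V_i/\m V_i$ by (\ref{complete}) and $I_i^j=\m^{j-2}I_i^2$ for $j\ge2$. Finally, the surjection $P\to R_i/S_2(R_i)$ factors through $Q$. Its kernel in $Q$ is $S_2+\sum_{j\ne i}I_j$, which is the preimage of $(1-e_i)V$.\qed

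The following theorem is the main result of this section. Its first hypothesis holds whenever $Q$ contains a field.

\begin{theorem}\label{conjugacy}\sl Assume that $p\cdot1\in\m^2$. Let $(I_0;I_1,\dots,I_r)$, $(J_0;J_1,\dots,J_r)$ be complete splittings of $Q$, numbered as in {\rm(\ref{same})}.

{\rm(i)} There exist $k$-linear maps $\varepsilon_i:\bar I_i\to U$, with $\varepsilon_0=0$, and a $\Lambda$-linear bijection $g$ of $\m$ fixing $\m^2$ pointwise, such that for $i=0,\dots,r$ one has $g(I_i)=J_i$ and
\begin{equation}\label{twist}
g(x)g(y)=xy+q(\varepsilon_ix,\varepsilon_iy)\quad\hbox{for all }x,y\in I_i.
\end{equation}

{\rm(ii)} If $p\ne2$ or $q$ is alternating, then there is a $\Lambda$-algebra automorphism of $Q$ that fixes $\m^2$ pointwise and maps $I_i$ onto $J_i$ for $i=0,\dots,r$.
\end{theorem}

\pf Since $pS_2=0$, the $\Lambda$-module $S_2$ is a vector space over $k$. For each $i$ choose elements of $I_i$ representing a basis of $\bar I_i$. For every such element $x\in I_i$ choose $\delta(x)\in S_2$ with $x+\delta(x)\in J_i$, taking $\delta(x)\in Z$ if $i=0$. This is possible by (\ref{complete}), (\ref{same}). Extend $\delta$ to a linear map $\m/\m^2\to S_2$ and set
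$$
g(x):=x+\delta(x),\qquad x\in\m.
$$
The map $g$ fixes $\m^2$. The endomorphism of $\m/\m^2$ induced by $\delta$ takes values in $\bar I_0$ and vanishes on $\bar I_0$, hence $g$ is bijective. Since $I_i\cap\m^2=J_i\cap\m^2$, we have $g(I_i)\subset J_i$, and equality follows from (\ref{direct}).

For $x,y\in\m$ we have
\begin{equation}\label{expand}
g(x)g(y)-xy=x\,\delta(y)+y\,\delta(x)+\delta(x)\delta(y).
\end{equation}
The right-hand side vanishes for $x,y\in I_0$, because $ZS_2=0$. Fix $i\ge1$ and let $\varepsilon_i(x)$ be the class of $\delta(x)$ in $U$. By (\ref{represent}), for every bilinear form $\beta:\bar I_i\times\bar I_i\to S$ there is a linear map $\zeta:\bar I_i\to S_2\cap I_i$ with $x\,\zeta(y)=\beta(x,y)$. By (\ref{complete}), (\ref{same}), the values of $\zeta$ lie in $Z\cap J_i$. Therefore, adding $\zeta$ to $\delta$ on $\bar I_i$ changes neither $\varepsilon_i$ nor the properties of $g$ established above. For $x,y\in I_i$ it adds
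$$
\beta(x,y)+\beta(y,x)
$$
to the right-hand side of (\ref{expand}). Taking $\beta(x,y):=-x\,\delta(y)$ we obtain (i).

Under the hypothesis of (ii), the symmetric form $-q(\varepsilon_ix,\varepsilon_iy)$ can itself be written as $\beta(x,y)+\beta(y,x)$. Indeed, for $p\ne2$ one takes half of the form, and in the alternating case one takes the upper triangular part of its matrix. After this second correction we have $g(x)g(y)=xy$ for $x,y\in I_i$. For $x\in I_i$, $y\in I_j$ with $i\ne j$, both $g(x)g(y)$ and $xy$ vanish. Hence
$$
g(x)g(y)=xy=g(xy)\quad\hbox{for all }x,y\in\m.
$$
Finally, $Q=\Lambda\cdot1+\m$, and $\Lambda\cdot1\cap\m=p\Lambda\cdot1$ is contained in $\m^2$. Thus $g$ extends by the identity on $\Lambda\cdot1$ to the required automorphism.\qed

We close this section with an example. It shows that the hypothesis $p\cdot1\in\m^2$ cannot be dropped, and that in Theorem \ref{canonical} the second socle cannot be replaced by the socle.

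\begin{example}\label{exmixed}\rm Let $p$ be any prime, and consider the ring
$$
Q:=\ZZ[x]/(px,\,x^3-p^3)\cong\FF_p[x]/(x^4)\cs\ZZ/p^4
$$
of length $6$, with the splitting $(x)$, $(p)$. In $Q$ we have $x^4=p^4=0$. Set $u:=x+p^2$ and $v:=p-x^2$. These elements generate $\m$ and satisfy
$$
uv=p^3-x^3=0,\qquad u^2=x^2,\qquad v^2=p^2,\qquad u^3=v^3\ne0.
$$
Hence $(u)$, $(v)$ is another splitting into ideals of length $3$. Since $p=u^2+v$, the construction in Proposition \ref{internal} gives one summand in which $p=u^2$ and one in which $p=v$. Thus
$$
Q\cong\ZZ[u]/(u^2-p,\,u^4)\cs\ZZ/p^4.
$$
All these summands are indecomposable, because their maximal ideals are principal. The quotient of $\FF_p[x]/(x^4)$ by its socle has characteristic $p$, whereas the corresponding quotients of the last two summands have characteristics $p^2$ and $p^3$.
\end{example}

\section{Application to Gorenstein Algebras\\ over a Field}\label{section2}

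We first deduce the uniqueness statement announced in the introduction.

\begin{corollary}\label{unique}\sl Suppose that
$$
R_1\cs\cdots\cs R_a\cong R_1'\cs\cdots\cs R_b',
$$
where all the summands are indecomposable Gorenstein rings containing a field of characteristic different from $2$. Then $a=b$, and after a renumbering $R_i\cong R_i'$ for all $i$.
\end{corollary}

\pf Identify both sides with a ring $Q$. By Proposition \ref{internal}, every summand is isomorphic to $\Lambda\oplus I$, where $I$ is the corresponding ideal of $Q$. Part (ii) of Theorem \ref{conjugacy} matches the pure summands on the two sides. By Proposition \ref{quadratic}, each of the remaining summands is isomorphic to $\Lambda[t]/(t^3)$, and on either side there are $\dim U(Q)$ of them.\qed

The summands alone do not determine a connected sum, since it also depends on the socle generators (see Example \ref{exmoduli} below). To obtain a classification we keep track of them. From now on $k$ is an arbitrary field. By an {\it oriented algebra}\, we mean a pair $(A,s)$, where $A$ is a finite-dimensional local Gorenstein $k$-algebra with residue field $k$, $A\ne k$, and $s$ generates its socle. Isomorphisms are required to be $k$-linear and to preserve $s$. The connected sum of oriented algebras is an oriented algebra, and $(k[t]/(t^2),t)$ is a neutral element for this operation.

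For a non-degenerate symmetric bilinear form $q:U\times U\to k$, let
$$
A(q):=k\oplus U\oplus ks,\qquad uv:=q(u,v)s\ \hbox{ for }u,v\in U,
$$
where $s$ annihilates $U\oplus ks$. The case $U=0$ gives the neutral element. By Proposition \ref{quadratic}, every oriented algebra has the form
$$
A(q)\cs A_1\cs\cdots\cs A_r
$$
with $A_1,\dots,A_r$ indecomposable and pure.

\begin{definition}\rm Let $(A,s)$ be a pure oriented algebra with maximal ideal $\m$, and $\varepsilon:\m/\m^2\to U$ a linear map. Let $A^\varepsilon$ be the algebra obtained from $A$ by replacing the product on $\m$ with
$$
x*y:=xy+q(\varepsilon x,\varepsilon y)s.
$$
We call $(A^\varepsilon,s)$ a {\it $q$-twist}\, of $(A,s)$.
\end{definition}

The new product is associative, since $(x*y)*z=xyz$. We will see in the next proof that $(A^\varepsilon,s)$ is again an oriented algebra.

\begin{theorem}\label{main}\sl Let $q$, $q'$ be non-degenerate symmetric bilinear forms over a field $k$, and let $A_1,\dots,A_r$, $B_1,\dots,B_t$ be indecomposable pure oriented algebras. Then the following conditions are equivalent:
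\begin{itemize}
\item[{\rm(i)}] $A(q)\cs A_1\cs\cdots\cs A_r$ and $A(q')\cs B_1\cs\cdots\cs B_t$ are isomorphic as oriented algebras,
\item[{\rm(ii)}] $q$, $q'$ are isometric, $r=t$, and after a renumbering every $B_i$ is isomorphic to a $q$-twist of $A_i$.
\end{itemize}
Every $q$-twist of $A_i$ is an indecomposable pure oriented algebra. If $\chr k\ne2$ or $q$ is alternating, the above conditions are also equivalent to the following one:
\begin{itemize}
\item[{\rm(iii)}] $q$, $q'$ are isometric, $r=t$, and after a renumbering $B_i\cong A_i$ for all $i$.
\end{itemize}
\end{theorem}

\pf Assume (i). We then have two complete splittings of one oriented algebra, and both $q$, $q'$ are isometric to the form of this algebra, where $S$ is identified with $k$ by means of $s$. Apply Theorems \ref{canonical} and \ref{conjugacy} with $\Lambda=k$. Since $g$ fixes $\m^2$, formula (\ref{twist}) says that $g(x)g(y)=g(x*y)$, and also $g(s)=s$. This gives (ii). Under the additional hypothesis, part (ii) of Theorem \ref{conjugacy} gives (iii). Clearly, (iii) implies (i).

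It remains to realize arbitrary twists. Let $(I_0;I_1,\dots,I_r)$ be the complete splitting of $A:=A(q)\cs A_1\cs\cdots\cs A_r$, where $I_0=U\oplus ks$, and let linear maps $\varepsilon_i:\bar I_i\to U\subset I_0$ be given for $i\ge1$. Set $Z_j:=S_2\cap I_j\subset Z$ for $j\ge1$. By (\ref{represent}) there are linear maps
$$
\zeta_0:\bar I_0\to\sum_{j\ge1}Z_j,\qquad \zeta_i:\bar I_i\to\sum_{1\le j<i}Z_j\quad(i\ge1)
$$
such that for $u\in I_0$, $x\in I_i$, $y\in I_j$ one has
$$
\zeta_0(u)\,y=-u\,\varepsilon_j(y)\quad(j\ge1),\qquad
\zeta_i(x)\,y=-\varepsilon_i(x)\,\varepsilon_j(y)\quad(1\le j<i).
$$
Define $\delta:\m/\m^2\to S_2$ to be $\zeta_0$ on $\bar I_0$ and $\varepsilon_i+\zeta_i$ on $\bar I_i$ for $i\ge1$. Set $g(x):=x+\delta(x)$ and $J_i:=g(I_i)$. As in the proof of Theorem \ref{conjugacy}, the map $g$ is a bijection of $\m$ fixing $\m^2$.

Formula (\ref{expand}) and the choice of the maps $\zeta_i$ show that $J_iJ_j=0$ for $i\ne j$. They also show that $g(u)g(v)=uv$ for $u,v\in I_0$, and that
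$$
g(x)g(y)=xy+q(\varepsilon_ix,\varepsilon_iy)s\quad\hbox{for }x,y\in I_i,\ i\ge1.
$$
In particular, $\m J_i=J_i^2\subset I_i\cap\m^2\subset J_i$, so the subspaces $J_i$ are ideals. Moreover, $J_i^2\ne0$ unless $J_i=S$, that is, unless $i=0$ and $U=0$. By Proposition \ref{internal} we obtain
$$
A\cong A(q)\cs A_1^{\varepsilon_1}\cs\cdots\cs A_r^{\varepsilon_r},
$$
where all the summands are oriented algebras. Thus (ii) implies (i). The summand $A(q)$ accounts for the whole space $U(A)$, hence the algebras $A_i^{\varepsilon_i}$ are pure. They are indecomposable, since otherwise $A$ would have a complete splitting with more than $r$ pure summands, contrary to Theorem \ref{canonical}.\qed

Combining Theorem \ref{main} with Witt's cancellation theorem for quadratic forms (see e.g.\ \cite{L}, Chapter I), we obtain the following.

\begin{corollary}\sl Let $\chr k\ne2$. If $A$, $B$, $C$ are oriented algebras with $A\cs C\cong B\cs C$, then $A\cong B$. If, in addition, $k$ is algebraically closed, the isomorphism classes of oriented algebras form a free commutative monoid under connected sum.
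\end{corollary}

The centre, and with it the number of summands, can be found from a single scalar-valued form. Let $(A,s)$ be an oriented algebra with $\m^2\ne0$, choose a linear form $\omega$ on $A$ with $\omega(s)=1$, and set
$$
c(x,y,z):=\omega(xyz),\qquad x,y,z\in V.
$$
For $k=\CC$, the form $c(x,x,x)$ is, up to a constant factor and after removing superfluous variables, the cubic term of a nil-polynomial of $A$ in the sense of \cite{FIKK}. A decomposition $V=\bigoplus V_i$ is called {\it orthogonal}\, if $c(V_i,V_j,V)=0$ for $i\ne j$.

\begin{proposition}\sl The images in $V$ of the maximal ideals of the pure indecomposable summands of $A$ form the unique finest orthogonal decomposition of $V$ into non-zero subspaces.
\end{proposition}

\pf Let ${\mathcal C}'$ be the space of $k$-linear endomorphisms $\varphi$ of $V$ satisfying $c(\varphi x,y,z)=c(x,\varphi y,z)$. Orthogonal decompositions correspond to families of orthogonal idempotents in ${\mathcal C}'$ with sum $1$. By the proof of Theorem \ref{canonical}, it suffices to show that ${\mathcal C}'={\mathcal C}(A)$.

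The kernel of $\omega$ contains no non-zero ideal. Hence $c$ is non-degenerate, and the computation in Proposition \ref{centre} shows that the elements of ${\mathcal C}'$ commute. Since ${\mathcal C}'$ contains the multiplications by elements of $A$, every $\varphi\in{\mathcal C}'$ is $A$-linear. Further, the ideal $\bigl(\varphi(x)y-x\varphi(y)\bigr)\m$ lies in $\ker\omega$ and therefore vanishes. Thus ${\mathcal C}'\subset{\mathcal C}(A)$, and the opposite inclusion is obvious.\qed

We now show that the twists in Theorem \ref{main} cannot be avoided in characteristic $2$. The example is related to the known fact that in this characteristic the quadratic part of a dual generator of degree $3$ cannot always be removed (cf.\ \cite{ER}, \cite{J}).

\begin{example}\label{extwo}\rm Let $\chr k=2$, and consider the algebras
$$
A:=k[x,y,z]/(x^2,y^2,z^2),\qquad B:=k[x,y,z]/(x^2-xyz,\,y^2,z^2),
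$$
both of dimension $8$ and oriented by $xyz$. Every element of the maximal ideal of $A$ has square zero. It follows that $A$ is indecomposable. Indeed, since $\dim\m/\m^2=3$, a splitting into two ideals would contain a principal ideal, and the square of its generator would be non-zero. As $\m^3\ne0$, the algebra $A$ is pure.

Let $q$ be the form $q(a,b):=ab$ on $k$, so that $A(q)=k[t]/(t^3)$. Let $\varepsilon$ take the values $1,0,0$ on $x,y,z$. Then $A^\varepsilon\cong B$. By Theorem \ref{main}, the algebra $B$ is indecomposable and
$$
A\cs k[t]/(t^3)\cong B\cs k[t]/(t^3).
$$
However, $A$ and $B$ are not isomorphic even as rings, since $x^2\ne0$ in $B$. Thus both uniqueness and cancellation fail over every field of characteristic $2$.
\end{example}

Our last example shows that, even over $\CC$, two fixed summands can give rise to a continuous family of connected sums.

\begin{example}\label{exmoduli}\rm Let $M:=\CC[[x,y]]/(f_x,f_y)$ be the Milnor algebra of the isolated singularity
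$$
f:=x^5+y^5+x^2y^2.
$$
The relations $xf_x=yf_y=0$ give $x^5=y^5=-\frac25x^2y^2$ in $M$. Hence the class of $f$ is $s:=\frac15x^2y^2$, and the class of the Hessian determinant of $f$ is $(400xy-44)\,x^2y^2$. The Hessian generates the socle of a Milnor algebra (see \cite{ScS}), so $s$ generates the socle of $M$. The relations of $M$ have order $3$, hence a product of two elements of $\m\setminus\m^2$ is never zero. Therefore $M$ is indecomposable, and it is pure since $\m^3\ne0$.

Every derivation $D$ of $M$ satisfies $D(s)=f_xD(x)+f_yD(y)=0$. It follows that the algebraic group $\operatorname{Aut}(M)$ acts on the socle through a finite subgroup $G\subset\CC^*$. For $\lambda\in\CC^*$ set
$$
Q_\lambda:=(M,s)\cs(M,\lambda s).
$$
An isomorphism of $\CC$-algebras $Q_\mu\to Q_\lambda$ rescales the socle generator by some $\rho\in\CC^*$. It therefore identifies $Q_\mu$ with $(M,\rho s)\cs(M,\rho\lambda s)$ as an oriented algebra. By Theorem \ref{main}, either $\rho\in G$ and $\rho\lambda\in\mu G$, or $\rho\in\mu G$ and $\rho\lambda\in G$. The converse being clear, we obtain
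$$
Q_\lambda\cong Q_\mu\quad\Longleftrightarrow\quad\mu\in\lambda G\cup\lambda^{-1}G.
$$
In particular, the algebras $Q_\lambda$ fall into uncountably many isomorphism classes.
\end{example}

\end{document}
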